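\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
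\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\pd}{\partial}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\DV}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of global well posedness for a Q-tensor model\\ of nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Murata and Shibata on the global
existence and decay of small solutions to the Beris--Edwards system in
$\R^N$, $N\ge3$. A complex change of unknown reduces the principal part of the
linearized system to heat equations, and the decay follows from one energy
identity for the Fourier symbol. The proof needs no resolvent analysis,
$\CR$-boundedness or contour integration.
\end{abstract}

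\section{Introduction}

The model of Beris and Edwards \cite{BE} describes an incompressible nematic
liquid crystal by a velocity $\bu$, a pressure $\fp$ and an $N\times N$ order
tensor $\bQ$. In $\R^N$, $N\ge3$, it reads
\begin{equation}\label{BE}
\left\{
\begin{aligned}
&\pd_t\bu+(\bu\cdot\nabla)\bu+\nabla\fp=\Delta\bu+\DV\bT,\quad \dv\bu=0
&\quad&\text{in }\R^N\times(0,T),\\
&\pd_t\bQ+(\bu\cdot\nabla)\bQ-\bS=\bH&&\text{in }\R^N\times(0,T),\\
&(\bu,\bQ)|_{t=0}=(\bu_0,\bQ_0)&&\text{in }\R^N.
\end{aligned}\right.
\end{equation}
Here $(\DV\bT)_j=\sum_k\pd_kT_{jk}$ and, with $\tilde\bQ=\bQ+\bI/N$,
\begin{align*}
\bH&=\Delta\bQ-\CL[a\bQ-b_0\bQ^2+c\tr(\bQ^2)\bQ],\\
\bS&=(\xi\bD(\bu)+\bW(\bu))\tilde\bQ+\tilde\bQ(\xi\bD(\bu)-\bW(\bu))
-2\xi(\bQ:\nabla\bu)\tilde\bQ,\\
\bT&=2\xi(\bH:\bQ)\tilde\bQ-\xi(\bH\tilde\bQ+\tilde\bQ\bH)+\bQ\bH-\bH\bQ
-\nabla\bQ\odot\nabla\bQ .
\end{align*}
The matrices $\bD(\bu)$ and $\bW(\bu)$ are the symmetric and antisymmetric parts
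of $\nabla\bu$, $\CL[\bQ]=\bQ-(\tr\bQ)\bI/N$, and
$(\nabla\bQ\odot\nabla\bQ)_{jk}=\pd_j\bQ:\pd_k\bQ$. The constants $\xi$, $b_0$, $c$
are arbitrary real numbers, and $a>0$.

Weak solutions in the whole space were constructed by Paicu and Zarnescu for
$\xi=0$ \cite{PZ2} and for small $\xi$ \cite{PZ1}. For general $\xi$, strong
solutions were studied by Abels, Dolzmann and Liu \cite{ADL} and by Hieber,
Hussein and Wrona \cite{HHW} in bounded domains, and by Cavaterra, Rocca, Wu and
Xu \cite{CRWX} on the two dimensional torus. In $\R^N$, Schonbek and Shibata
\cite{SS} obtained small global solutions in the maximal $L_p$-$L_q$ regularity
class for a modified model, whose linearization has no third order coupling.
Murata and Shibata \cite{MS} then treated the full system \eqref{BE}. The method
of $\CR$-bounded solution operators used there was developed further, in
particular for the half-space, in \cite{BM1,BM2,BMS}. Recently Barbera, Georgiev,
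Murata and Shibata \cite{BGMS} used the energy method to obtain small global
solutions for $N=3$. Their result concerns an $L_2$ class, and they quote the linear
theory of \cite{MS}.

Our aim is to give a simpler proof of the main theorem of \cite{MS}. Put
$\beta=2\xi/N$ and $U=(\bu,\bQ)$. Let $P$ be the solenoidal projection and let
$K=P\DV$. Since $P$ annihilates gradients, $K\CL[\bQ]=K\bQ$. Thus \eqref{BE} takes
the form
\begin{equation}\label{abstract}
\pd_tU-\CA U=F(U):=(P\bff(U),\bG(U)),\qquad U(0)=U_0:=(\bu_0,\bQ_0),
\end{equation}
where $\CA=\CA_0+\CB$ and
\begin{gather*}
\CA_0U=(\Delta\bu-\beta\Delta K\bQ,\ \Delta\bQ+\beta\bD(\bu)),\qquad
\CB U=(a\beta K\bQ,\ -a\CL[\bQ]),\\
\bff(U)=-(\bu\cdot\nabla)\bu+\DV\bigl(\bT+\beta(\Delta\bQ-a\CL[\bQ])\bigr),\\
\bG(U)=-(\bu\cdot\nabla)\bQ+\bS-\beta\bD(\bu)+\CL[b_0\bQ^2-c\tr(\bQ^2)\bQ].
\end{gather*}
The pressure is recovered from
$\nabla\fp=(1-P)\{\bff(U)-\beta\DV(\Delta\bQ-a\CL[\bQ])\}$.
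The term $a\beta K\bQ$ is absent from the linearization displayed in the 2021
preprint of \cite{MS}. It is produced by \eqref{BE}, and we keep it, as is done in
\cite{BM1,BGMS}.

The proof in \cite{MS} has three main parts. Maximal regularity is derived from
$\CR$-bounded solution operators for the resolvent problem. Decay is derived from
expansions of the characteristic roots and integration along several contours.
The two are then combined through a time shifted system and a compensating system.
We replace these parts by three observations.
\begin{enumerate}
\item If $\pd_tU=\CA_0U$, then $\bz=\bu+i\sqrt2\,K\bQ$ solves the heat equation
$\pd_t\bz=(1+i\beta/\sqrt2)\Delta\bz$.
\item Once the heat factor $e^{-t|\eta|^2}$ is removed, the Fourier transform of
$(\bu,K\bQ)$ has a nonincreasing energy. This bounds the symbol of $e^{t\CA}$
without computing any eigenvalue.
\item In the splitting $U=e^{\delta\Delta}U+(1-e^{\delta\Delta})U$, the first part is
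controlled by the Hausdorff--Young inequality. The second is controlled by maximal
regularity, with an error $O(\sqrt\delta)$ that can be absorbed.
\end{enumerate}
Besides the boundedness of $P$ and classical inequalities, we quote only maximal
regularity for the scalar heat equation (Lemma \ref{lem:heat}).

These devices have precedents. A complex velocity was used by Benzoni-Gavage,
Danchin and Descombes \cite{BDD} to handle the third order term of the
Euler--Korteweg system. The identity $\DV\bD(\bu)=\Delta\bu/2$ and the angle
$\arctan(|\beta|/\sqrt2)$ occur in the resolvent analysis of \cite{BM1}. Our energy
identity is a linear version of the cancellation behind the energy law in
\cite{PZ1}, and energy estimates at fixed frequency go back at least to Umeda,
Kawashima and Shizuta \cite{UKS}. The plan of combining weighted maximal regularity
with decay estimates comes from \cite{SS,MS}. The norm $\CN$ below and the way it
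controls the nonlinear terms are taken from \cite{MS}.

We now fix the notation. All function spaces in $x$ are over $\R^N$, and
$L_p(X)$ stands for $L_p((0,T),X)$. We write $\la t=(1+|t|^2)^{1/2}$ and
$p'=p/(p-1)$. The Fourier transform in $x$ is denoted by $\CF v=\hat v$, and its
variable by $\eta$. For pairs $U=(\bu,\bQ)$ we use the spaces
\begin{gather*}
W^{m,\ell}_q=(W^m_q)^N\times(W^\ell_q)^{N^2},\qquad
J_q=\{\bu\in L_q^N\mid\dv\bu=0\},\qquad Y_q=J_q\times(W^1_q)^{N^2},\\
D_{q,p}=\bigl((B^{2-2/p}_{q,p})^N\cap J_q\bigr)\times(B^{3-2/p}_{q,p})^{N^2},\qquad
X_{p,q,T}=W^1_p((0,T),Y_q)\cap L_p(W^{2,3}_q).
\end{gather*}
The space $Y_q$ carries the norm of $W^{0,1}_q$, and
\[
\|U\|_{X_{p,q,T}}=\|U\|_{L_\infty(Y_q)}+\|\pd_tU\|_{L_p(Y_q)}+\|U\|_{L_p(W^{2,3}_q)}.
\]
With the exponents of Theorem \ref{global}, we set
\begin{align*}
\CN(U)(T)&=\sum_{q=q_1,q_2}\Bigl(\|\la t^bU\|_{L_\infty(W^{0,1}_q)}
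+\|\la t^b\pd_tU\|_{L_p(W^{0,1}_q)}\Bigr)\\
&\quad+\|\la t^b\nabla U\|_{L_p(W^{1,2}_{q_1})}+\|\la t^bU\|_{L_p(W^{2,3}_{q_2})}.
\end{align*}
Constants $C$ may depend on $N$, the coefficients and the exponents, but never on
$T$ or on the parameter $\delta$. Constants $C_\delta$ may also depend on $\delta$.

\begin{thm}[Murata and Shibata \cite{MS}]\label{global}
Let $N\ge3$ and $0<\sigma<1/2$. Let $p=q_1=2+\sigma$ and $b=N/(2q_1)$, and let
$q_2<\infty$ satisfy
\[
q_2\ge\frac{Nq_1}{N-q_1}\quad\text{if }N=3,4,\qquad q_2>N\quad\text{if }N\ge5.
\]
Then there is $\epsilon>0$ with the following property. If $0<T<\infty$ and
$U_0\in D_{q_1,p}\cap D_{q_2,p}\cap W^{0,1}_{q_1/2}$ satisfies
\[
\CI:=\|U_0\|_{D_{q_1,p}}+\|U_0\|_{D_{q_2,p}}+\|U_0\|_{W^{0,1}_{q_1/2}}<\epsilon^2,
\]
then \eqref{BE} has exactly one solution $U=(\bu,\bQ)$ in
$X_T:=X_{p,q_1,T}\cap X_{p,q_2,T}$, and $\CN(U)(T)\le\epsilon$.
\end{thm}

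\begin{remark}
(1) Since $\epsilon$ does not depend on $T$, the solutions for different $T$ fit
together into a global one. As in \cite{MS}, the matrix $\bQ_0$ need not be
symmetric or traceless. We prove uniqueness in all of $X_T$, without assuming
that $\CN(U)(T)$ is small.

(2) Put $r=q_1/2$. We use only the following properties of the exponents:
\begin{equation}\label{exponents}
1<r<2<q_1,\quad q_2>N,\quad \frac1{q_1}-\frac1{q_2}\ge\frac1N,\quad
p>2,\quad b>\frac12,\quad bp>1,\quad bp'>1.
\end{equation}
For $N=3,4$ the third is the hypothesis on $q_2$, and it gives $q_2>N$ because
$q_1>N/2$. For $N\ge5$ it follows from $1/q_1>2/5\ge2/N$. Finally, $b>3/5$,
$bp=N/2$ and $bp'=N/(2+2\sigma)>N/3$.
\end{remark}

Sect.~\ref{sec:mr} reduces maximal regularity to the heat equation.
Sect.~\ref{sec:decay} establishes a weighted estimate for the linearized problem,
and Sect.~\ref{sec:proof} deduces Theorem \ref{global} from it.

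\section{Maximal $L_p$-$L_q$ regularity}\label{sec:mr}

This section concerns the linear problem
\begin{equation}\label{linear}
\pd_tU-\CA U=F\quad\text{for }t\in(0,T),\qquad U(0)=U_0.
\end{equation}

\begin{thm}\label{thm:mr}
Let $1<p,q<\infty$ and $0<T<\infty$. For $U_0\in D_{q,p}$ and $F\in L_p(Y_q)$,
problem \eqref{linear} has a unique solution $U\in X_{p,q,T}$, and
\begin{equation}\label{mr}
\|U\|_{X_{p,q,T}}\le C\bigl(\|U_0\|_{D_{q,p}}+\|F\|_{L_p(Y_q)}+\|U\|_{L_p(Y_q)}\bigr).
\end{equation}
If the data are admissible for two values of $q$, the two solutions coincide.
\end{thm}

\subsection{Reduction to heat equations}

We recall the classical result for the scalar heat equation.

\begin{lem}\label{lem:heat}
Let $1<p,q<\infty$, $k\in\{0,1\}$ and $\mu\in\C$ with $\operatorname{Re}\mu>0$. For
$v_0\in B^{k+2-2/p}_{q,p}$ and $h\in L_p(W^k_q)$, the problem
$\pd_tv+v-\mu\Delta v=h$, $v(0)=v_0$, has a unique solution in
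$W^1_p((0,T),W^k_q)\cap L_p(W^{k+2}_q)$. It is given by Duhamel's formula for
$e^{t(\mu\Delta-1)}$, and with a constant $C_\mu$ independent of $T$,
\[
\|v\|_{L_\infty(W^k_q)}+\|\pd_tv\|_{L_p(W^k_q)}+\|v\|_{L_p(W^{k+2}_q)}
\le C_\mu\bigl(\|v_0\|_{B^{k+2-2/p}_{q,p}}+\|h\|_{L_p(W^k_q)}\bigr).
\]
\end{lem}

The kernel of $e^{t\mu\Delta}$ is the Gaussian
$(4\pi\mu t)^{-N/2}e^{-|x|^2/(4\mu t)}$, so the case $k=0$, $v_0=0$ is covered by
Hieber and Pr\"uss \cite{HP}. Initial values are included through
$B^{2-2/p}_{q,p}=(L_q,W^2_q)_{1-1/p,p}$, and the case $k=1$ follows by
differentiation. See \cite[Sect.~6.1]{PS} for a textbook account.

\begin{lem}\label{lem:principal}
For data as in Theorem \ref{thm:mr}, the problem
\begin{equation}\label{principal}
\pd_tU+U-\CA_0U=F,\qquad U(0)=U_0
\end{equation}
has a unique solution $U\in X_{p,q,T}$, and
$\|U\|_{X_{p,q,T}}\le C(\|U_0\|_{D_{q,p}}+\|F\|_{L_p(Y_q)})$.
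\end{lem}

\begin{proof}
Write $F=(\bff,\bG)$. Suppose that $U=(\bu,\bQ)$ is a solution, and put $\bw=K\bQ$.
Since $\dv\bu=0$, we have $K\bD(\bu)=\Delta\bu/2$. Applying $K$ to the equation for
$\bQ$, we obtain the closed system
\begin{equation}\label{uw}
(\pd_t+1-\Delta)\bu+\beta\Delta\bw=\bff,\qquad
(\pd_t+1-\Delta)\bw-\frac\beta2\Delta\bu=K\bG.
\end{equation}
For $\bz=\bu+i\sqrt2\,\bw$ and $\mu=1+i\beta/\sqrt2$, system \eqref{uw} is
equivalent to the differential equation in
\begin{equation}\label{z}
(\pd_t+1-\mu\Delta)\bz=\bff+i\sqrt2\,K\bG,\qquad \bz(0)=\bu_0+i\sqrt2\,K\bQ_0 .
\end{equation}
By Lemma \ref{lem:heat} with $k=0$, this determines $\bu=\operatorname{Re}\bz$. The
same lemma with $k=1$ then determines $\bQ$ from
\begin{equation}\label{Q}
(\pd_t+1-\Delta)\bQ=\bG+\beta\bD(\bu),\qquad\bQ(0)=\bQ_0.
\end{equation}
This proves uniqueness.

Conversely, define $\bz$ by \eqref{z}, put $\bu=\operatorname{Re}\bz$, and define $\bQ$
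by \eqref{Q}. The field $\bz$ is solenoidal because its data are. The operator $K$
is bounded from $W^1_q$ to $L_q$ and from $B^{3-2/p}_{q,p}$ to $B^{2-2/p}_{q,p}$, and
$\|\bD(\bu)\|_{W^1_q}\le C\|\bu\|_{W^2_q}$. Hence Lemma \ref{lem:heat} gives the
stated bound for $U=(\bu,\bQ)$. Both $\operatorname{Im}\bz/\sqrt2$ and $K\bQ$ solve
the second equation of \eqref{uw} with initial value $K\bQ_0$, so they are equal.
The real part of \eqref{z} is therefore the first equation of \eqref{principal}.
\end{proof}

\subsection{A proof of Theorem \ref{thm:mr}}

Problem \eqref{linear} is \eqref{principal} with $F$ replaced by $F+(1+\CB)U$, and
$\CB$ is bounded on $Y_q$. Let $U^0$ solve \eqref{principal}, and let $\CM U$ solve
\eqref{principal} with zero initial value and right-hand side $(1+\CB)U$. Then
\eqref{linear} means $U=U^0+\CM U$. Lemma \ref{lem:principal} on $(0,t)$ gives
\[
\|(\CM U)(t)\|_{Y_q}^p\le C\int_0^t\|U(s)\|_{Y_q}^p\,ds ,
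\]
so the norm of $\CM^n$ on $C([0,T],Y_q)$ is at most $((CT)^n/n!)^{1/p}$. Thus
$U=\sum_{n\ge0}\CM^nU^0$ is the unique solution in that space. By Lemma
\ref{lem:principal} it belongs to $X_{p,q,T}$ and satisfies \eqref{mr}. The formulas
for $U^0$ and $\CM$ do not involve $q$, which proves the last assertion. \qed

\section{Decay estimate for the linearized problem}\label{sec:decay}

From now on the exponents are those of Theorem \ref{global}, and $r=q_1/2$. We
abbreviate
\begin{gather*}
[U]_0=\|U\|_{W^{0,1}_{q_1}}+\|U\|_{W^{0,1}_{q_2}},\qquad
[U]_1=\|\nabla U\|_{W^{1,2}_{q_1}}+\|U\|_{W^{2,3}_{q_2}},\\
\|F\|_{*}=\|\la t^bF\|_{L_p(Y_r)}+\|\la t^bF\|_{L_p(Y_{q_2})}.
\end{gather*}
Up to a factor $2$, the norm $\CN(U)(T)$ equals
\[
\bigl\|\la t^b[U]_0\bigr\|_{L_\infty(0,T)}+\bigl\|\la t^b[\pd_tU]_0\bigr\|_{L_p(0,T)}
+\bigl\|\la t^b[U]_1\bigr\|_{L_p(0,T)}.
\]
Since $T<\infty$, it is an equivalent norm on $X_T$. Since $r<q_1<q_2$, we also have
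$\|\la t^bF\|_{L_p(Y_{q_1})}\le C\|F\|_*$.

\begin{thm}\label{thm:decay}
Let $U_0\in D_{q_1,p}\cap D_{q_2,p}\cap W^{0,1}_r$ and $F\in L_p(Y_r\cap Y_{q_2})$.
Then the solution of \eqref{linear} belongs to $X_T$, and
\[
\CN(U)(T)\le C(\CI+\|F\|_*).
\]
\end{thm}

Theorem \ref{thm:mr} shows that $U\in X_T$. To prove the estimate, let
$E=e^{\delta\Delta}$ with $0<\delta\le1$ to be chosen, and write $U=EU+(1-E)U$.
Note that $E$ commutes with $\CA$.

\subsection{The low frequency part}

For $\eta\ne0$, let $A(\eta)$ be the symbol of $\CA$, acting on the pairs
$(\bv,\bM)\in\C^N\times\C^{N\times N}$ with $\eta\cdot\bv=0$. Powers of $\la\eta$ in
the next lemma cost nothing, since $E$ will absorb them.

\begin{lem}\label{lem:symbol}
For $t\ge0$ and $\eta\neq0$,
\[
|e^{tA(\eta)}|\le C\la\eta^2e^{-t|\eta|^2},\qquad
|\pd_te^{tA(\eta)}|\le C\la\eta^4(|\eta|+e^{-at})e^{-t|\eta|^2}.
\]
\end{lem}

\begin{proof}
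Let $|(\bv_0,\bM_0)|=1$ and write
$e^{tA(\eta)}(\bv_0,\bM_0)=e^{-t|\eta|^2}(\bv(t),\bM(t))$. Put $\bw=iP(\eta)\bM\eta$,
where $P(\eta)$ is the orthogonal projection onto $\eta^\perp$. Then
$|\bw|\le|\eta||\bM|$ and
\begin{equation}\label{ode}
\bv'=\beta(a+|\eta|^2)\bw,\qquad
\bM'=-a\CL[\bM]+\frac{i\beta}2(\bv\otimes\eta+\eta\otimes\bv).
\end{equation}
Since $P(\eta)\eta=0$ and $\eta\cdot\bv=0$, the second equation gives
$\bw'=-a\bw-(\beta/2)|\eta|^2\bv$. The coupling terms therefore cancel in
\[
\frac d{dt}\Bigl(|\eta|^2|\bv|^2+2(a+|\eta|^2)|\bw|^2\Bigr)
=-4a(a+|\eta|^2)|\bw|^2\le0 .
\]
Dividing by $|\eta|^2$, we get
$|\bv(t)|^2\le|\bv_0|^2+2(a+|\eta|^2)|\bM_0|^2\le C\la\eta^2$.

The last term in \eqref{ode} is thus bounded by $C|\eta|\la\eta$, and it is
traceless. Hence $\tr\bM$ is constant and, because $a>0$,
\[
|\CL[\bM(t)]|\le e^{-at}+C|\eta|\la\eta .
\]
In particular $|\bv|+|\bM|\le C\la\eta^2$. Inserting these bounds into \eqref{ode}
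gives $|\bv'|+|\bM'|\le C\la\eta^4(|\eta|+e^{-at})$. Both estimates follow.
\end{proof}

For $Z\in Y_r$ we define $S(t)Z=\CF^{-1}[e^{-\delta|\eta|^2}e^{tA(\eta)}\hat Z]$.

\begin{lem}\label{lem:decay}
For $t\ge0$ and $Z\in Y_r$,
\[
[S(t)Z]_0\le C_\delta\la t^{-b}\|Z\|_{L_r},\qquad
[S(t)Z]_1+[S'(t)Z]_0\le C_\delta\la t^{-b-1/2}\|Z\|_{L_r}.
\]
\end{lem}

\begin{proof}
Let $q\in\{q_1,q_2\}$ and $1/\rho=1/r-1/q$. Suppose that
$|m(\eta)|\le C|\eta|^j\la\eta^ke^{-(t+\delta)|\eta|^2}$ with $j,k\ge0$. Since
$r<2<q$, the Hausdorff--Young and H\"older inequalities give
\[
\|\CF^{-1}[m\hat Z]\|_{L_q}\le C\|m\|_{L_\rho}\|\hat Z\|_{L_{r'}}
\le C_\delta\la t^{-N/(2\rho)-j/2}\|Z\|_{L_r}.
\]
Here $N/(2\rho)=b$ for $q=q_1$, and $N/(2\rho)\ge b+1/2$ for $q=q_2$ by
\eqref{exponents}. Now apply Lemma \ref{lem:symbol}. Every $L_{q_1}$ norm in
$[\,\cdot\,]_1$ contains at least one derivative, so we may take $j=1$ for it. For
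$S'(t)$ we take $j=1$ in the term with $|\eta|$, and use $e^{-at}\le C\la t^{-1/2}$
in the other. In all remaining terms we take $j=0$.
\end{proof}

The function $EU$ solves \eqref{linear} with data $EU_0$ and $EF$. These are
admissible in Theorem \ref{thm:mr} with $q=2$, because $E$ maps $L_r$ into every
$W^k_2$. Hence $EU\in X_{p,2,T}$, and we may take the Fourier transform in $x$.
Variation of constants for almost every $\eta$ yields
\begin{equation}\label{duhamel}
\begin{aligned}
EU(t)&=S(t)U_0+\int_0^tS(t-s)F(s)\,ds,\\
\pd_tEU(t)&=S'(t)U_0+S(0)F(t)+\int_0^tS'(t-s)F(s)\,ds.
\end{aligned}
\end{equation}
Let $k_\theta(t)=\la t^{-\theta}$. By \eqref{exponents},
\[
k_b\in L_{p'}(\R),\qquad k_{1/2}\in L_p(\R),\qquad k_{b+1/2}\in L_1(\R).
\]
Put $\varphi(s)=\la s^b\|F(s)\|_{L_r}$ on $(0,T)$ and $\varphi=0$ elsewhere. Then
$\|\varphi\|_{L_p}+\|k_b\varphi\|_{L_1}\le C\|F\|_*$. From
$\la t^b\le C(\la s^b+\la{t-s}^b)$ we obtain, for $\theta=0$ and $\theta=1/2$,
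\[
\la t^b\int_0^t\la{t-s}^{-b-\theta}\|F(s)\|_{L_r}\,ds
\le C\bigl(k_{b+\theta}*\varphi+k_\theta*(k_b\varphi)\bigr)(t).
\]
By Young's inequality the right-hand side is bounded by $C\|F\|_*$ in $L_\infty$ if
$\theta=0$, and in $L_p$ if $\theta=1/2$. Together with Lemma \ref{lem:decay}, this
controls the integrals in \eqref{duhamel}. The terms containing $U_0$ are controlled
by the same lemma and $k_{1/2}\in L_p$, and
$\la t^b[S(0)F(t)]_0\le C_\delta\varphi(t)$. Therefore
\begin{equation}\label{low}
\CN(EU)(T)\le C_\delta(\CI+\|F\|_*).
\end{equation}

\subsection{The high frequency part}

Put $\tilde U=\la t^b(1-E)U$. Then
\[
\pd_t\tilde U-\CA\tilde U=\la t^b(1-E)F+bt\la t^{-2}\tilde U,\qquad
\tilde U(0)=(1-E)U_0 .
\]
The operator $E$ is convolution with a probability density whose first moment is
$C\sqrt\delta$. It is thus bounded uniformly in $\delta$ on all our spaces. Moreover,
$\|v-v(\cdot-y)\|_{L_q}\le|y|\|\nabla v\|_{L_q}$ implies
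$\|(1-E)v\|_{L_q}\le C\sqrt\delta\|\nabla v\|_{L_q}$. For $q=q_1,q_2$ it follows that
\[
\|\tilde U\|_{L_p(Y_q)}\le C\sqrt\delta\,\|\la t^b\nabla U\|_{L_p(W^{0,1}_q)}
\le C\sqrt\delta\,\CN(U)(T).
\]
We apply \eqref{mr} to $\tilde U$ and use
$\la t^b\pd_t(1-E)U=\pd_t\tilde U-bt\la t^{-2}\tilde U$. This gives
\begin{equation}\label{high}
\CN((1-E)U)(T)\le C\sum_{q=q_1,q_2}\|\tilde U\|_{X_{p,q,T}}
\le C\bigl(\CI+\|F\|_*+\sqrt\delta\,\CN(U)(T)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Fix $\delta$, independently of $T$, so that $C\sqrt\delta\le1/2$ in \eqref{high}.
Add \eqref{low} and \eqref{high}. Since $\CN(U)(T)$ is finite, the last term can be
absorbed into the left-hand side.
\end{proof}

\section{A proof of Theorem \ref{global}}\label{sec:proof}

\subsection{Estimates of the nonlinear terms}

We write $\CN(U)$ for $\CN(U)(T)$.

\begin{lem}\label{lem:nonlinear}
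The map $F$ in \eqref{abstract} sends $X_T$ into $L_p(Y_r\cap Y_{q_2})$, and
$F(0)=0$. If $\CN(U_1)\le1$ and $\CN(U_2)\le1$, then
\[
\|F(U_1)-F(U_2)\|_*\le C\bigl(\CN(U_1)+\CN(U_2)\bigr)\CN(U_1-U_2).
\]
\end{lem}

\begin{proof}
We denote products of entries schematically, and let $\pi(\bQ)$ stand for any
monomial in the entries of $\bQ$, possibly constant. The linear part of $\bT$ is
$-\beta(\Delta\bQ-a\CL[\bQ])$ and that of $\bS$ is $\beta\bD(\bu)$. Hence the matrix
under $\DV$ in $\bff(U)$ is a sum of terms $\pi(\bQ)\bQ\,\bQ$,
$\pi(\bQ)\bQ\nabla^2\bQ$ and $\nabla\bQ\nabla\bQ$. Likewise $\bG(U)$ is a sum of terms
$\bu\nabla\bQ$, $\pi(\bQ)\bQ\nabla\bu$ and $\pi(\bQ)\bQ\,\bQ$. Put
$V=(\bu,\bQ,\nabla\bQ)$. By the product rule, each entry of $\bff(U)$, $\bG(U)$ and
$\nabla\bG(U)$ is a finite sum of terms $\pi(\bQ)\,g\,h$, where $(g,h)$ has one of the
types
\[
(V,V),\qquad(V,\nabla V),\qquad(\bQ,\nabla^2V).
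\]
Since $q_2>N$, Sobolev's inequality gives
\[
\|V\|_{L_{q_1}}+\|V\|_{L_{q_2}}+\|\bQ\|_{L_\infty}\le C[U]_0,\qquad
\|\nabla V\|_{W^1_{q_1}}+\|V\|_{W^1_\infty}+\|\nabla^2V\|_{L_{q_2}}\le C[U]_1 .
\]
Let $g$ be formed from $U\in X_T$ and $h$ from $U'\in X_T$. For all three types,
H\"older's inequality with $1/r=1/q_1+1/q_1$ and $1/q_2=1/q_2+1/\infty$ yields
\[
\|gh\|_{L_r}+\|gh\|_{L_{q_2}}\le C[U]_0\bigl([U']_0+[U']_1\bigr).
\]
Now $[U]_0\le C\la t^{-b}\CN(U)$, and similarly for $U'$. Since $bp>1$, we obtain
\[
\|\la t^bgh\|_{L_p(L_r\cap L_{q_2})}
\le C\bigl(\|k_b\|_{L_p}+1\bigr)\CN(U)\CN(U')\le C\CN(U)\CN(U').
\]
Each factor of $\pi(\bQ)$ is bounded in $L_\infty(L_\infty)$ by $C\CN$ of the function
it is formed from. Thus every term is the restriction to the diagonal of a
multilinear map of degree at least two, which is bounded with respect to $\CN$
uniformly in $T$. The lemma follows by changing one factor at a time, since $P$ is
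bounded on $L_r$ and $L_{q_2}$.
\end{proof}

\subsection{Conclusion}

For $U\in X_T$ all terms of the momentum equation other than $\nabla\fp$ lie in
$L_p(L_{q_2})$. Hence \eqref{BE} and \eqref{abstract} are equivalent in this class.
Let $\Phi(U)\in X_T$ be the solution of \eqref{linear} with initial value $U_0$ and
right-hand side $F(U)$. By Theorem \ref{thm:decay} and Lemma \ref{lem:nonlinear},
there is $C_1\ge1$, independent of $T$, such that $[U_0]_0\le C_1\CI$ and
\begin{equation}\label{Phi}
\begin{aligned}
\CN(\Phi(U))&\le C_1\bigl(\CI+\CN(U)^2\bigr),\\
\CN(\Phi(U_1)-\Phi(U_2))&\le C_1\bigl(\CN(U_1)+\CN(U_2)\bigr)\CN(U_1-U_2)
\end{aligned}
\end{equation}
whenever $\CN(U),\CN(U_1),\CN(U_2)\le1$. Take $\epsilon=1/(4C_1)$ and let
$\CI<\epsilon^2$. Then $\Phi$ maps the complete set
$\{U\in X_T\mid\CN(U)\le\epsilon\}$ into itself, with Lipschitz constant at most
$1/2$. Its unique fixed point solves \eqref{BE} and satisfies the required estimate.

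Finally, let $U\in X_T$ be any solution with the same initial value. The function
$n(t)=\CN(U)(t)$ is continuous on $(0,T]$, and $n(0+)=[U_0]_0<\epsilon$. If
$n(t)=\epsilon$ for some $t$, the first inequality of \eqref{Phi} on $(0,t)$ gives
$\epsilon\le2C_1\epsilon^2=\epsilon/2$, which is impossible. Hence
$\CN(U)(T)<\epsilon$, and $U$ is the fixed point found above. Theorem \ref{global}
is proved. \qed

\end{document}
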